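\documentclass[graybox]{svmult}
\usepackage{amsmath}
\usepackage{newtxtext}
\usepackage{newtxmath}
\newcommand{\Mp}{M_{\rm Pl}}
\newcommand{\Dn}{\mathsf D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}

\begin{document}

\title*{Gravitational-Anomaly Condensates to All Orders in the Axion Background
and the Limits of Spontaneous Lorentz Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Anomaly condensates to all orders in the axion background}
\institute{}
\maketitle

\abstract{In string-inspired Chern-Simons gravity, a condensate of the
gravitational anomaly has been proposed to keep the Kalb-Ramond axion $b$ rolling
at a constant rate during inflation, in violation of Lorentz and CPT symmetry.
Existing evaluations of the condensate are linear in $\dot b$ and refer to one
family of graviton states. We remove both restrictions, within the usual
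weak-graviton approximation. An exact sum rule expresses the anomaly through the
tensor power spectrum in any state. For a cutoff far above the Hubble rate $H$, it
gives the condensate in closed form, to all orders in $\dot b$. The tuning
condition of the linear theory becomes the threshold of a bifurcation. Beyond it a
gap equation fixes $|\dot b|$, on a branch that is ghost-free but unstable at
leading adiabatic order. We then prove two bounds for arbitrary states. In
particular, if neither the graviton energy nor the stress of the sources exceeds
the critical density, and a smooth cutoff lies below the string scale $M_s$, an
undiluted background obeys $\dot b/(H\Mp)\le 2.2\,(H/M_s)^2+0.2\,H/\Mp$. The value
$0.14$ used in the literature then requires $M_s<4H$.}

\section{Lorentz and CPT violation from a gravitational-anomaly condensate}
\label{sec:intro}

The Standard Model Extension (SME)~\cite{sme} describes violations of Lorentz and
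CPT symmetry by constant background tensors. One of the simplest is a vector
$b_\mu$ coupled to the axial current of the fermions. The SME does not explain
where such a vector comes from. String theory offers a candidate, the gradient of
the Kalb-Ramond (KR) axion $b$. The difficulty is that a free massless axion
dilutes as $\dot b\propto a^{-3}$, where $a$ is the scale factor, so inflation
should erase it.

A way around this was proposed in \cite{bms,ms} and developed by Mavromatos in
\cite{nem}, which is our starting point. The axion couples to the gravitational
anomaly $R\widetilde R\equiv R_{\mu\nu\rho\sigma}\widetilde R^{\mu\nu\rho\sigma}$.
A rolling axion makes gravitational waves (GW) birefringent, and these give the
anomaly an expectation value. Building on \cite{aps,lyth}, Ref.~\cite{nem} finds
\begin{equation}\label{old}
\langle R\widetilde R\rangle\simeq n_\star\,\frac{1.1}{\pi^2}
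\Big(\frac{H}{\Mp}\Big)^3\mu^4\,\frac{\dot b}{M_s^2}\,,
\end{equation}
where $\mu$ is a momentum cutoff, $n_\star$ counts the GW sources and $\Mp$ is the
reduced Planck mass. This condensate balances the Hubble friction on the axion for
one special value of $n_\star$, at least $3.3\times10^{13}$ when $\mu=M_s$ and
$H\lesssim10^{-5}\Mp$. Since \eqref{old} is linear in $\dot b$, the rate itself
drops out of the balance. It is written as
\begin{equation}\label{eps}
|\dot b|=\sqrt{2\epsilon}\,H\Mp ,
\end{equation}
and $\epsilon\sim10^{-2}$ is inferred from other considerations.

Dorlis, Mavromatos and Vlachos have since recomputed the coefficient in
\eqref{old}, and have studied the onset of inflation and the ordering of
operators~\cite{dmv1,dmv2}. Further four-derivative terms were examined in
\cite{pana}, and the scenario remains in use~\cite{sarkar}. In the context of
leptogenesis, Fischler and Paban~\cite{fp} and Kamada, Kume and Yamada~\cite{kky}
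discussed the renormalisation of the same expectation value, and \cite{kky}
obtained all of its divergent terms. These evaluations are of first order in
$\dot b$, and they use a vacuum state or a multiple of its correlators. The anomaly
has also been related to GW spectra in particular models~\cite{cd,pp}, and used to
limit a chiral GW background through the baryon asymmetry~\cite{gks}. We know of no
evaluation to all orders in $\dot b$, and of no bound on the axion background that
holds for all graviton states.

\begin{important}{Important}
This chapter supplies both. As in the works above, we keep terms up to second order
in the metric perturbation, and treat the expansion and the axion as classical
backgrounds. We obtain:
\begin{enumerate}
\item an exact sum rule for the anomaly, valid in any state (Theorem~\ref{th:sum});
\item the condensate to all orders in $\dot b$ (Theorem~\ref{th:cond});
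\item a gap equation that determines $|\dot b|$, with solutions on an open range of
$n_\star$ (Theorem~\ref{th:gap});
\item upper bounds on $\dot b$ for arbitrary states (Theorems~\ref{th:amp} and
\ref{th:en}).
\end{enumerate}
The bounds go against the scenario of \cite{nem}. Under the hypotheses stated in
Section~\ref{sec:bounds}, no population of gravitons sustains
$\epsilon\sim10^{-2}$ when $H\ll M_s$.
\end{important}

\section{The string-inspired Chern-Simons theory and its tensor modes}
\label{sec:model}

In the conventions of \cite{nem}, the action is that of Chern-Simons
gravity~\cite{jp},
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\Big[-\frac{\Mp^2}{2}R+\frac12\partial_\mu b\,\partial^\mu b
+\cA\,b\,R\widetilde R\Big].
\end{equation}
Unless stated otherwise, $\cA>0$ is arbitrary. Its string value is
\begin{equation}\label{string}
\cA=\sqrt{\frac23}\,\frac{\Mp}{96M_s^2},\qquad \cA^2=\frac{\Mp^2}{13824\,M_s^4}.
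\end{equation}

We take $b=b(t)$ and $ds^2=dt^2-a^2(\delta_{ij}+h_{ij})dx^idx^j$, with $h_{ij}$
transverse and traceless. We expand $h_{ij}$ in helicities $s=\pm$,
\begin{equation}
h_{ij}=\frac{2}{\Mp}\sum_s\int\frac{d^3k}{(2\pi)^{3/2}}\,
e^s_{ij}(\vec k)\,\psi_s(\vec k,t)\,e^{i\vec k\cdot\vec x},
\qquad e^s_{ij}e^{s'*}_{ij}=\delta_{ss'},
\end{equation}
and write $p=k/a$ for the physical momentum. States are statistically homogeneous
and isotropic, but need not be Gaussian or parity symmetric. Products of operators
are symmetrised, and momentum delta functions are omitted. The power spectrum is
\begin{equation}
P_s=\langle|\psi_s|^2\rangle,\qquad \cP_s=\frac{2k^3P_s}{\pi^2\Mp^2},\qquad
\langle h_{ij}h_{ij}\rangle=\sum_s\int d\ln p\;\cP_s .
\end{equation}
To second order in $h_{ij}$, the anomaly is
\begin{equation}\label{anom}
a^3\langle R\widetilde R\rangle=\frac{4}{\Mp^2}\sum_s\int\frac{d^3k}{(2\pi)^3}\,\dot q_s,
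\qquad q_s=s\,p\,a^3\big(\langle|\dot\psi_s|^2\rangle-p^2P_s\big).
\end{equation}
We call $q_s$ the Chern-Simons charge of the mode.

\begin{exercise}
\begin{quotation}
Verify \eqref{anom}.

\emph{Solution.} The density $\sqrt{-g}\,R\widetilde R$ is conformally invariant.
It equals $\pm16E_{ij}B_{ij}$, where $E$ and $B$ are the electric and magnetic
parts of the Weyl tensor of the perturbed flat metric. With primes denoting
derivatives in conformal time $\eta$, these are
$E=-\frac14(h''+\nabla^2h)$ and $B=\frac12{\rm curl}\,h'$. The curl acts as $\pm k$
on a helicity mode, and we label helicities so that the overall sign is $s$. A mode
then contributes
$2sk\,{\rm Re}[(h''-k^2h)^*h']=sk\,\partial_\eta(|h'|^2-k^2|h|^2)$ to
$a^4R\widetilde R$. Setting $h=2\psi/\Mp$ and $\partial_\eta=a\partial_t$ gives
\eqref{anom}.
\end{quotation}
\end{exercise}

After an integration by parts in \eqref{action}, each mode has the known
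Lagrangian~\cite{am} $\frac12a^3w_s(|\dot\psi_s|^2-p^2|\psi_s|^2)$, with
\begin{equation}\label{w}
w_s=1-s\,p\,\ell,\qquad \ell=\frac{8\cA\,\dot b}{\Mp^2}.
\end{equation}
One helicity is a ghost for $p>1/|\ell|$~\cite{dfk}. We therefore require
\begin{equation}
|Y|<1,\qquad Y\equiv\mu\,\ell .
\end{equation}
Estimates such as \eqref{old} are of first order in $Y$. We also allow the GW to be
driven by a transverse traceless stress $\Pi_{ij}$, through the Lagrangian density
$\frac12a^3h_{ij}\Pi_{ij}$. If $\Pi_s$ are its helicity components, then
\begin{equation}\label{mode}
\partial_t(a^3w_s\dot\psi_s)+a^3w_sp^2\psi_s=a^3\Pi_s/\Mp .
\end{equation}

The integral in \eqref{anom} needs a cutoff. Let $f(p/\mu)$ be smooth, with
$0\le f\le1$, $f=1$ for small $p$ and $f=0$ for $p\ge\mu$. Because $p$ depends on
time, there are two ways to insert $f$:
\begin{equation}\label{presc}
\cR_{\rm I}=\frac{4}{\Mp^2a^3}\sum_s\int\frac{d^3k}{(2\pi)^3}f\,\dot q_s,\qquad
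\cR_{\rm II}=\frac{4}{\Mp^2a^3}\frac{d}{dt}\sum_s\int\frac{d^3k}{(2\pi)^3}f\,q_s .
\end{equation}
Prescription I cuts off the anomaly, as in \cite{nem,lyth,dmv1}. Prescription II
cuts off the charge, as in \cite{kky}. They differ by the charge that modes carry
in as they redshift through the cutoff. We treat both, and write $\cR$ for either.

Let $N=\ln a$, and let $\Dn=H^{-1}\partial_t$ be the $N$-derivative at fixed $k$,
so that $\Dn p=-p$. We assume $H>0$ and smooth backgrounds. The axion equation is
\begin{equation}\label{axion}
(\Dn+3)\,\dot b=\cA\,\cR/H .
\end{equation}

\section{Chiral gravitational waves, the condensate and spontaneous Lorentz violation}
\label{sec:cond}

\subsection{An exact sum rule for the anomaly}

By \eqref{anom}, the charge of a mode is proportional to the difference between its
kinetic and gradient energies. For an oscillator this difference is a total time
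derivative, which is the virial theorem. Explicitly, multiplying \eqref{mode} by
$\psi_s^*$ and taking the real part gives
\begin{equation}\label{virial}
q_s=\frac{sp}{w_s}\Big[\frac12\,\partial_t\big(a^3w_s\dot P_s\big)-a^3S_s\Big],
\qquad S_s=\frac{{\rm Re}\langle\psi_s^*\Pi_s\rangle}{\Mp}.
\end{equation}

To use this we average over time, a device familiar from quantum energy
inequalities~\cite{fr}. Let $\chi(N)\ge0$ be smooth and compactly supported, with
$\int\chi\,dN=1$. One integration by parts in \eqref{presc} gives
\begin{equation}\label{avg}
\int dN\,\chi\,\frac{\cR}{H}
=-\frac{4}{\Mp^2}\sum_s\int dN\int\frac{d^3k}{(2\pi)^3}\,\frac{X\,q_s}{a^3},
\end{equation}
where
\begin{equation}\label{X}
X_{\rm I}=(\Dn-3)(\chi f),\qquad X_{\rm II}=f\,(\Dn-3)\chi .
\end{equation}
We also define $\epsilon_H=-\dot H/H^2$ and $r_s=\Dn\ln w_s$.

\begin{important}{Important}
\begin{theorem}\label{th:sum}
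For any $a(t)$, any $b(t)$ with $|Y|<1$, and any state for which the integrals
converge,
\begin{align}\label{sum}
\int dN\,\chi\,\frac{\cR}{H}={}&-\frac12\sum_ss\int dN\,H^2\!\int_0^\mu\!dp\;\cP_s\,
(\Dn-1-2\epsilon_H)(\Dn-4-\epsilon_H-r_s)X\nonumber\\
&+\frac{4}{\Mp^2}\sum_ss\int dN\int\frac{d^3k}{(2\pi)^3}\,\frac{pX}{w_s}\,S_s .
\end{align}
\end{theorem}
\end{important}

\begin{proof}
Insert \eqref{virial} into \eqref{avg}. The term with $S_s$ gives the second line.
In the other term, integrate by parts twice at fixed $k$:
\[
\int dN\,\frac{XpH}{a^3w_s}\,\Dn\big(a^3w_sH\,\Dn P_s\big)
=\int dN\,P_s\,\Dn\Big[a^3w_sH\,\Dn\Big(\frac{XpH}{a^3w_s}\Big)\Big].
\]
The square bracket equals $pH^2(\Dn-4-\epsilon_H-r_s)X$. For any function $Z$ we
have $\Dn(pH^2Z)=pH^2(\Dn-1-2\epsilon_H)Z$. Finally,
$4\Mp^{-2}\,pP_s\,d^3k/(2\pi)^3=\cP_s\,dp$ after the angular integration.
\end{proof}

No derivative of the spectrum appears in \eqref{sum}. Hence we do not need the mode
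functions, and the leading behaviour of $\cP_s$ is enough to find the leading
behaviour of the condensate.

\subsection{The condensate to all orders in the axion background}
\label{sec:allorders}

In the rest of this section $\Pi_{ij}=0$ and $H$ is constant. We also take $\dot b$
constant, except in the discussion of stability. With $y=p\ell$ and
$\vartheta=p\,\partial_p$,
\begin{equation}\label{r}
w_s=1-sy,\qquad r_s=\frac{sy}{w_s},\qquad \vartheta\ln w_s=-r_s,\qquad
\vartheta r_s=r_s(1+r_s).
\end{equation}

In \cite{nem} the metric perturbation is a sum of $n_\star$ independent copies of
the vacuum fluctuation. This multiplies all two-point functions by $n_\star$, and
only these enter \eqref{anom}. We accordingly prepare each mode, when it crosses
$p=\mu$, with
\begin{equation}\label{state}
P_s=\frac{n_\star}{2a^3w_sp},\qquad \langle|\dot\psi_s|^2\rangle=p^2P_s,\qquad
\dot P_s=0 .
\end{equation}
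This is a state with occupation number $(n_\star-1)/2$ in each helicity. The answer
will involve the function
\begin{equation}\label{Phi}
\Phi(y)\equiv\sum_ss\,\frac{2-r_s^2}{w_s}=\frac{2y\,(2-7y^2+y^4)}{(1-y^2)^3}
=\sum_{j\ge0}c_j\,y^{2j+1},\qquad c_j=4-2j(2j+1).
\end{equation}
The coefficients follow from the binomial series of $2/w_s-y^2/w_s^3$. Note that
$c_0=4$, while $c_j<0$ for every $j\ge1$.

\begin{important}{Important}
\begin{theorem}\label{th:cond}
Fix $f$ and $Y_1<1$. In the state \eqref{state}, uniformly for $|Y|\le Y_1$,
\begin{equation}\label{cond}
\cR=\frac{n_\star H^3\mu^3}{2\pi^2\Mp^2}\;Y\,\Big[G(Y)+\mathcal O\Big(\frac H\mu\Big)\Big].
\end{equation}
With $m_j=\int_0^1z^{2j+3}f(z)\,dz>0$, the function $G$ is
\begin{align}
G_{\rm I}(Y)&=\int_0^1dz\,z^3f(z)\,\Phi'(Yz)=\sum_{j\ge0}(2j+1)\,c_jm_jY^{2j},\label{GI}\\
G_{\rm II}(Y)&=-\frac3Y\int_0^1dz\,z^2f(z)\,\Phi(Yz)=-3\sum_{j\ge0}c_jm_jY^{2j}.\label{GII}
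\end{align}
\end{theorem}
\end{important}

\begin{proof}
\emph{Reduction of the sum rule.} All modes have the same history, so $\cP_s$ and
$q_s$ depend only on $p$, and $\cR$ is constant. In the variables $(N,p)$ we have
$\Dn=\partial_N-\vartheta$. The derivatives of $\chi$ integrate to zero, and
\eqref{sum} becomes
\begin{equation}\label{stat}
\cR=\frac{H^3}{2}\sum_ss\int_0^\mu dp\;\cP_s\,(\vartheta+1)(\vartheta+4+r_s)F,
\qquad F_{\rm I}=(\vartheta+3)f,\quad F_{\rm II}=3f .
\end{equation}

\emph{The spectrum.} For later use we let $Y$ be complex, with $|Y|\le Y_1$.
Constants denoted by $c$ depend only on $Y_1$ and $f$. Put $x=p/H$ and
$u=a\sqrt{w_s}\,\psi_s$. Since $w_s$ is linear in conformal time, \eqref{mode}
reads
\[
u_{xx}+u=\frac{2+r_s-r_s^2/4}{x^2}\,u .
\]
The numerator is bounded by $c$. Consider the matrix that propagates $(u,u_x)$ from
the cutoff to a point $x\ge1$. By variation of constants and Gronwall's inequality,
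it differs from a rotation by at most $e^{c/x}-1$. By \eqref{state}, the initial
covariance of $\sqrt k\,(u,u_x)$ is $\frac12n_\star[\mathbf 1+\mathcal O(H/\mu)]$.
Rotations preserve the unit matrix, so
$\langle|u|^2\rangle=(n_\star/2k)[1+\mathcal O(1/x)]$ for $x\ge1$.

For $x<1$ we use $\psi''+aH(1+1/w_s)\psi'+k^2\psi=0$. Since ${\rm Re}\,w_s>0$, the
quantity $|\psi|^2+|\psi'|^2/k^2$ does not increase along any solution. Hence
$\cP_s=\mathcal O(n_\star H^2/\Mp^2)$ there. For all $p\le\mu$ we thus have
\begin{equation}\label{spec}
\cP_s=\frac{n_\star p^2}{\pi^2\Mp^2w_s}+\delta\cP_s,\qquad
|\delta\cP_s|\le c\,\frac{n_\star H(p+H)}{\Mp^2}.
\end{equation}

\emph{The main term.} From \eqref{r},
\[
(1-\vartheta)\frac{p^3}{w_s}=-(2+r_s)\frac{p^3}{w_s},\qquad
(4+r_s-\vartheta)(1-\vartheta)\frac{p^3}{w_s}=-(2-r_s^2)\frac{p^3}{w_s}.
\]
Insert the first term of \eqref{spec} into \eqref{stat} and integrate by parts in
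$\ln p$. There are no boundary terms, and the result is
\[
-\frac{n_\star H^3}{2\pi^2\Mp^2}\int_0^\mu dp\;p^2F\,\Phi(p\ell).
\]
For $F_{\rm II}$ this is \eqref{GII}. For $F_{\rm I}$, one more integration by
parts replaces $-F\Phi$ by $f\,\vartheta\Phi$, which gives \eqref{GI}.

\emph{The error.} The kernel in \eqref{stat} is bounded, so $\delta\cP_s$
contributes at most $c\,n_\star H^4\mu^2/\Mp^2$. This contribution is holomorphic
in $Y$, because the covariance is bilinear in the propagation matrix. It is also
odd, because $Y\to-Y$ exchanges the helicities. The Schwarz lemma then supplies a
factor $|Y|/Y_1$, which proves \eqref{cond}.
\end{proof}

By the \emph{sharp cutoff} we mean the limit in which $f$ tends to a step at
$p=\mu$, taken after $H/\mu\to0$. With $v=Y^2$, the integrals are then elementary:
\begin{align}
G_{\rm II}&=-\frac{3}{v^2}\Big[4\ln(1-v)+\frac{v\,(4-5v-v^2)}{(1-v)^2}\Big]
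=-3+v+6v^2+\dots,\label{GIIs}\\
G_{\rm I}&=G_{\rm II}+\frac{2\,(2-7v+v^2)}{(1-v)^3}
=1-v-10v^2-\frac{133}{5}v^3-\dots\label{GIs}
\end{align}

\begin{exercise}
\begin{quotation}
Derive \eqref{GIIs} and \eqref{GIs}, and compare with the first-order results.

\emph{Solution.} With $\tau=1-y^2$ one has
$y^2\Phi\,dy=(4\tau^{-3}-9\tau^{-2}+4\tau^{-1}+1)\,d\tau$, whose integral is the
bracket in \eqref{GIIs}. An integration by parts in \eqref{GI} gives
$G_{\rm I}=G_{\rm II}+\Phi(Y)/Y$. At first order in $Y$,
\begin{equation}\label{lin}
\cR_{\rm I}=\frac{4\cA\,n_\star}{\pi^2}\,\frac{H^3\mu^4\,\dot b}{\Mp^4},\qquad
\cR_{\rm II}=-3\,\cR_{\rm I}.
\end{equation}
For $n_\star=1$, the first expression is Eq.~(2.17) of \cite{dmv2}, where
$A=2\cA$ and the anomaly is normalised as $-\frac12R\widetilde R$. It has the form
\eqref{old}, with $0.034$ in place of $1.1$. The second is the leading term of
Eq.~(3.13) of \cite{kky}, when both are written in terms of the ghost scale
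$1/|\ell|$. These two results therefore differ only by the charge crossing the
cutoff.
\end{quotation}
\end{exercise}

\subsection{The gap equation and the Lorentz-violating background}

For constant $\dot b$, Eq.~\eqref{axion} reads $3H\dot b=\cA\cR$. With \eqref{w}
and \eqref{eps}, this implies
\begin{equation}\label{epsR}
\epsilon=\frac{\ell\,\cR}{48H^3}.
\end{equation}
Inserting \eqref{cond} into $3H\dot b=\cA\cR$, we obtain for $H/\mu\to0$ the gap
equation
\begin{equation}\label{gap}
Y\,\big[1-\gamma\,G(Y)\big]=0,\qquad
\gamma=\frac{4\,n_\star\cA^2H^2\mu^4}{3\pi^2\Mp^4}.
\end{equation}
The action and the state \eqref{state} respect parity, which reverses $Y$. A
non-zero solution breaks it spontaneously, and generates the SME vector of
Section~\ref{sec:sme}.

\begin{important}{Important}
\begin{theorem}\label{th:gap}
Consider the non-zero solutions of \eqref{gap} with $|Y|<1$.
\begin{enumerate}
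\item[(i)] In prescription I there is at most one pair $\pm Y$, for any $f$. For
the sharp cutoff the pair exists if and only if $\gamma>1$. It obeys
$Y^2\simeq1-1/\gamma$ as $\gamma\to1^+$. For every $\gamma>1$ it obeys $|Y|<0.46$
and
\begin{equation}\label{epsgap}
\epsilon=\frac{n_\star\mu^2}{96\pi^2\Mp^2}\;Y^2G_{\rm I}(Y)
<10^{-4}\;\frac{n_\star\mu^2}{\Mp^2}.
\end{equation}
\item[(ii)] In prescription II every such solution has $|Y|>0.54$, for any $f$. For
the sharp cutoff there is exactly one pair for each $\gamma>0$.
\end{enumerate}
\end{theorem}
\end{important}

\begin{proof}
Since $c_j<0$ for $j\ge1$, $G_{\rm I}$ is strictly decreasing and $G_{\rm II}$
strictly increasing in $v$. This gives uniqueness. For the sharp cutoff,
$G_{\rm I}$ runs from $1$ to $-\infty$ and $G_{\rm II}$ from $-3$ to $+\infty$,
which gives the existence statements. The behaviour near $\gamma=1$ follows from
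the series \eqref{GIs}.

A solution has $G>0$. The closed form \eqref{GIs} gives $G_{\rm I}\simeq-0.045$ at
$v=0.21$, so $|Y|<\sqrt{0.21}<0.46$. The equality in \eqref{epsgap} follows from
\eqref{cond} and \eqref{epsR}. All omitted terms in \eqref{GIs} are negative, so
$vG_{\rm I}\le v(1-v-10v^2)$. This cubic has its maximum at $v=(\sqrt{31}-1)/30$,
where it is below $0.094$. Since $0.094/(96\pi^2)<10^{-4}$, the inequality follows.

Finally, $\Phi(y)>0$ for $0<y<y_0$, where $y_0^2=(7-\sqrt{41})/2$ and $y_0>0.54$.
By \eqref{GII}, $G_{\rm II}<0$ for $|Y|\le0.54$.
\end{proof}

These roots are simple. For smooth $f$ and fixed $\gamma$ they therefore survive at
small non-zero $H/\mu$, with a shift of order $H/\mu$.

The condition found in \cite{nem} is, up to its numerical coefficient, the
threshold $\gamma=1$ of case (i). At exactly that point the non-linear terms force
$\dot b=0$. Above it, the number of sources needs no tuning, the rate is
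determined, and the ghost stays above the cutoff however large $\gamma$ is. Case
(ii) shows that the existence of a solution at small $Y$ depends on the
prescription.

The solution of case (i) is not an attractor. We show this at leading adiabatic
order and at fixed $H$, that is, by using $P_s=n_\star/(2a^3w_sp)$ for a
time-dependent $\ell$. Equation \eqref{virial} then gives
\begin{equation}
q_s=-\frac{s\,n_\star H^2}{4w_s}\,\big(2+r_s+\Dn r_s\big).
\end{equation}
For a perturbation $\delta\ell\propto a^\sigma$, the variation of $\Dn q_s$ is
cubic in $\sigma$, with leading term
$n_\star H^2p\,\sigma^3\delta\ell/(4w_s^2)$. The linearised axion equation is thus
\[
\Delta(\sigma)\equiv\sigma+3-3\gamma\,Q(\sigma)=0,
\]
where $Q$ is a cubic with positive leading coefficient and $Q(0)=(YG_{\rm I})'$. On
the non-zero branch $\Delta(0)=-3\gamma YG_{\rm I}'>0$, whereas $\Delta\to-\infty$
as $\sigma\to+\infty$. So there is a growing mode. At threshold one finds
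$\gamma Q=\frac12(1-\sigma)(2+\sigma-\sigma^2)$, and the positive root is
$\sigma=1+\sqrt{8/3}\simeq2.6$.

\section{Bounds on the Lorentz-violating background for arbitrary graviton states}
\label{sec:bounds}

One might hope to do better with another state, for instance a chiral or squeezed
one, or with active sources. We now bound what any such choice can achieve, in both
prescriptions.

The constants depend on the sharpness of the two windows. Let $\lambda$ be such
that
\[
|\vartheta^jf|\le(\lambda/2)^j,\qquad \int|\Dn^j\chi|\,dN\le(\lambda/2)^j,
\qquad j=1,2,3 .
\]
With the norm $\|X\|=\int dN\,\sup_p|X|$, the Leibniz rule gives, for both choices
in \eqref{X},
\begin{equation}\label{norm}
\|\Dn^jX\|\le(\lambda+3)\,\lambda^j,\qquad j=0,1,2 .
\end{equation}
For numerical values we take $\lambda=2$. This is realised by a $\chi$ that
convolves three normalised boxes of width $2$ in $N$, and an $f$ that convolves a
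step with boxes of widths $1$, $2$ and $2$ in $\ln p$, both slightly smoothed. The
time window then spans just over six e-folds.

\subsection{A bound from the amplitude of the perturbations}

Define
\[
\bar h^2=\sup_N\;\frac1\mu\sum_s\int_0^\mu dp\;\cP_s ,
\]
where the supremum is over the support of $\chi$. This is at most the largest value
of $\langle h_{ij}h_{ij}\rangle$ there. The weak-graviton approximation requires
$\bar h^2\ll1$.

\begin{theorem}\label{th:amp}
Let $H$ and $\dot b$ be constant on the support of $\chi$, let $\Pi_{ij}=0$, and
let \eqref{axion} hold. Put $\bar r=|Y|/(1-|Y|)$. Then in any state
\begin{equation}\label{amp}
\epsilon\le\frac{\lambda+3}{96}\Big[(\lambda+1)(\lambda+4)
+\bar r\,(\lambda+2+\bar r)\Big]\,|Y|\,\bar h^2 .
\end{equation}
For $\lambda=2$ and $|Y|\le\frac12$, this gives $\epsilon\le1.2\,|Y|\,\bar h^2$.
\end{theorem}

\begin{proof}
By \eqref{r}, $\Dn r_s=-r_s(1+r_s)$. The kernel in \eqref{sum} is therefore
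\[
(\Dn-1)(\Dn-4)X-r_s(\Dn-2-r_s)X .
\]
Since $|r_s|\le\bar r$, Eq.~\eqref{norm} bounds its norm by $\lambda+3$ times the
square bracket in \eqref{amp}. As $\cP_s\ge0$, the average of $\cR$ is at most
$\frac12H^3\mu\,\bar h^2$ times this norm. Now use \eqref{epsR}.
\end{proof}

The linear dependence on $\bar h^2$ cannot be improved. In the state \eqref{state}
one has $\bar h^2\sim n_\star\mu^2/\Mp^2$, and \eqref{epsgap} gives
$\epsilon\propto\bar h^2$ at fixed $Y$.

\subsection{A bound from the energy of the gravitons}

Excited inflationary states are known to be limited by their energy
density~\cite{back}. We combine that idea with the virial identity and the
uncertainty relation. The resulting bound allows for sources, for a varying $H$,
and for arbitrarily fast fluctuations of $\dot b$.

For each mode define
\begin{equation}
T=\tfrac12a^3w_s\langle|\dot\psi_s|^2\rangle,\qquad
U=\tfrac12a^3w_sp^2P_s,\qquad C=\tfrac12a^3w_sp\,\dot P_s .
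\end{equation}
The energy of the mode is $T+U\equiv p\,(\nu_s+\frac12)$, which defines its
occupation number $\nu_s$. The momentum conjugate to $\psi_s$ is
$a^3w_s\dot\psi_s^*$, so the Robertson-Schr\"odinger inequality reads
$4TU-C^2\ge p^2/4$. It follows that $\nu_s\ge0$ and
\begin{equation}\label{unc}
(T-U)^2+C^2=(T+U)^2-(4TU-C^2)\le p^2\,\nu_s(\nu_s+1).
\end{equation}
The energy density of the gravitons and the zero-point density are
\begin{equation}
\rho=\sum_s\int_{p<\mu}\frac{d^3p}{(2\pi)^3}\,p\,\nu_s,\qquad
\rho_0=\frac{\mu^4}{8\pi^2}.
\end{equation}
We place no condition on $\rho_0$. Let $\Pi_{\rm rms}^2$ be the part of
$\langle\Pi_{ij}\Pi_{ij}\rangle$ carried by momenta $p<\mu$.

\begin{theorem}\label{th:en}
Let \eqref{axion} hold, and put $\rho_c=3H_*^2\Mp^2$. Suppose that, on the support
of $\chi$,
\[
H\le H_*,\quad|\epsilon_H|\le1,\quad|Y|\le Y_*<1,\quad
\rho\le\rho_c,\quad\Pi_{\rm rms}\le\varsigma\rho_c ,
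\]
and that the axion is undiluted, in the sense that $B\le|\dot b|\le2B$ for some
$B>0$. Then, with $\xi=(1+2\rho_0/\rho_c)^{1/2}$,
\begin{equation}\label{en}
\Big(3-\frac\lambda4\Big)B\le12(\lambda+3)\,\xi\,\bigg\{\cA H_*^3
\Big[\lambda+5+\varsigma\sqrt{\frac{6}{1-Y_*}}\,\Big]
+\frac{32\,B}{1-Y_*}\Big(\frac{\cA H_*\mu}{\Mp}\Big)^2\bigg\}.
\end{equation}
\end{theorem}

\begin{proof}
By parity we may take $\dot b>0$. Average \eqref{axion} with $\chi$. Since
$\int\Dn\chi\,dN=0$ and $|\dot b-\frac32B|\le\frac12B$, the left-hand side is
\[
\int dN\;\dot b\,(3\chi-\Dn\chi)\ge\Big(3-\frac\lambda4\Big)B .
\]
The right-hand side is $\cA$ times \eqref{avg}. By definition $q_s=2sp(T-U)/w_s$,
and \eqref{virial} says that $2(T-U)=\partial_t(C/p)-a^3S_s$. Using
$1/w_s=1+sp\ell/w_s$, we split the charge as
\begin{equation}\label{split}
q_s=sH(\Dn+1)C-s\,p\,a^3S_s+\frac{2p^2\ell}{w_s}\,(T-U).
\end{equation}
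By \eqref{unc} and the Cauchy-Schwarz inequality,
\begin{equation}\label{cs}
\sum_s\int_{p<\mu}\frac{d^3p}{(2\pi)^3}\max\big\{|C|,|T-U|\big\}
\le\sqrt{\rho\,(\rho+2\rho_0)}\le\xi\rho_c .
\end{equation}
We now bound the contribution of each term of \eqref{split} to the integral in
\eqref{avg}.

For the first term, an integration by parts gives
\[
\int dN\,\frac{XH}{a^3}(\Dn+1)C=-\int dN\,\frac{HC}{a^3}\,(\Dn-4-\epsilon_H)X .
\]
By \eqref{norm} and \eqref{cs}, it contributes at most
$(\lambda+3)(\lambda+5)H_*\xi\rho_c$.

For the second term, $a^3p^2P_s=2U/w_s$ implies
\[
\sum_s\int_{p<\mu}\frac{d^3k}{(2\pi)^3}\,p^2P_s
\le\frac{2(\rho+\rho_0)}{1-Y_*}\le\frac{2\xi^2\rho_c}{1-Y_*}.
\]
The Cauchy-Schwarz inequality for $\langle\psi_s^*\Pi_s\rangle$ then bounds its
contribution by $(\lambda+3)\,\varsigma H_*\xi\rho_c\sqrt{6/(1-Y_*)}$.

For the third term we use $|\ell|\le16\cA B/\Mp^2$ and \eqref{cs}. It contributes
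at most $32(\lambda+3)\,\xi\rho_c\,\cA B\mu^2/[\Mp^2(1-Y_*)]$.

Adding the three and multiplying by $4\cA/\Mp^2$ gives \eqref{en}, because
$4\rho_c/\Mp^2=12H_*^2$.
\end{proof}

We now specialise to the string coupling \eqref{string}, with
$\mu,H_*\le M_s\le\Mp$, $\lambda=2$ and $\varsigma\le1$. We also assume that the
kinetic energy of the axion is at most $\rho_c$. Then
$|\dot b|\le\sqrt6\,H_*\Mp$, and \eqref{w} gives $|Y|\le H_*\mu/(6M_s^2)$. So we
may take $Y_*=\frac16$, and ghosts are absent automatically. Inequality \eqref{en}
implies
\[
\frac{B}{H_*\Mp}\le2\,\xi\,\frac{H_*^2}{M_s^2}
+\frac{\xi}{15}\,\frac{H_*^2}{M_s^2}\,\frac{B}{H_*\Mp}.
\]
Moreover $\xi\le1+\mu^2/(\sqrt{12}\,\pi H_*\Mp)$, so that
\[
\xi\,\frac{H_*^2}{M_s^2}\le\frac{H_*^2}{M_s^2}+0.092\,\frac{H_*}{\Mp}\le1.092 .
\]
Moving the last term of the previous inequality to the left, we arrive at the
following result.

\begin{important}{Important}
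Under these assumptions, in any graviton state and in both prescriptions, an axion
background that stays between $B$ and $2B$ throughout the time window obeys
\begin{equation}\label{main}
\frac{B}{H_*\Mp}\le2.2\,\Big(\frac{H_*}{M_s}\Big)^2+0.2\,\frac{H_*}{\Mp}.
\end{equation}
For constant $H$ and $\dot b$, the left-hand side is $\sqrt{2\epsilon}$. If
$H\le10^{-5}\Mp$, then $\epsilon=10^{-2}$ requires $M_s<4H$. The curvature would
then be of string size, where there is no reason to trust \eqref{action}.
\end{important}

This is consistent with Theorem~\ref{th:gap}, because the solutions found there are
very costly in energy. For $n_\star\gg1$ the state \eqref{state} has
$\rho\simeq n_\star\mu^4/(8\pi^2)$. Eliminating $n_\star$ in favour of $\gamma$,
\begin{equation}\label{cost}
\frac{\rho}{3H^2\Mp^2}\simeq\frac{\gamma\,\Mp^2}{32\,\cA^2H^4}
=432\,\gamma\,\Big(\frac{M_s}{H}\Big)^4 .
\end{equation}
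The factor $n_\star$ that raises the condensate to threshold also raises the
graviton energy far above the critical density.

\section{Links with the Lorentz- and CPT-violating Standard Model Extension}
\label{sec:sme}

In \cite{nem} the axion background enters the SME as
$b_\mu=\delta_{\mu0}\,\dot b/\Mp$. During inflation
$|b_0|=\sqrt{2\epsilon}\,H$, and this sets the initial value for the later
leptogenesis. Two regimes are considered there. For the string coupling,
\begin{equation}
\gamma=\frac{n_\star}{10368\,\pi^2}\Big(\frac{H}{\Mp}\Big)^2\Big(\frac{\mu}{M_s}\Big)^4 ,
\end{equation}
and we take $H=10^{-5}\Mp$ in both.

In the first regime $\mu=M_s$ and there are many sources. The threshold of
Theorem~\ref{th:gap}(i) lies at $n_\star\simeq10^{15}$, which \eqref{cost}
excludes. Any other state that meets the hypotheses of \eqref{main} is subject to
that bound. For the value $M_s=0.1\,\Mp$ favoured in \cite{dmv2}, it gives
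\begin{equation}
\epsilon\le2.1\times10^{-12},\qquad |b_0|\le2.1\times10^{-6}\,H,
\end{equation}
in place of $\epsilon\sim10^{-2}$ and $|b_0|\simeq0.14\,H$. The vacuum energy
attributed to the condensate in \cite{nem} is affected too. Its magnitude is
$\cA|b\,\cR|=3H|b\,\dot b|$, and it could equal $3H^2\Mp^2$ only for
$|b|=\Mp/\sqrt{2\epsilon}>4\times10^5\,\Mp$.

In the second regime $n_\star=1$ and the cutoff is raised towards $\Mp$, far above
the string scale. If one accepts \eqref{action} at such momenta, then
Theorem~\ref{th:gap}(i) applies. For the sharp cutoff, a Lorentz-violating solution
exists once $\mu/M_s$ exceeds about $5.7\times10^3$. By \eqref{epsgap}, it has
$\epsilon<10^{-4}$ and $|b_0|<0.015\,H$ for every $\mu\le\Mp$.

\section{Summary and outlook}

We have replaced the first-order estimate of the gravitational-anomaly condensate
by an exact sum rule and, for $H\ll\mu$, by a closed expression valid to all orders
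in the axion background. In the prescription of \cite{nem}, the Lorentz-violating
background appears through a bifurcation, with a calculable magnitude. That branch
is unstable at leading adiabatic order, and it depends on how the cutoff is
imposed. The bounds \eqref{amp} and \eqref{main} hold in both prescriptions and for
arbitrary states. Their common origin is the virial theorem, which makes the
Chern-Simons charge of a rapidly oscillating wave nearly average to zero.

Our results have definite limits. They concern tensor modes at second order, and
say nothing about strongly non-linear gravity or about charge carried by scalar and
vector perturbations. We have kept the cutoff-dependent terms, as the scenario
requires, and have not added the counterterms of \cite{fp,kky}. The numbers in
\eqref{main} refer to $\lambda=2$, and \eqref{en} gives them for sharper windows as
long as $\lambda<12$. They also assume that the root-mean-square stress of the
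sources does not exceed the critical density. Compact sources, such as black-hole
binaries, can violate this and would need a separate treatment. Finally, a rolling
axion could be sustained by an independent potential or by a gauge anomaly, neither
of which is present in \eqref{action}. These are the directions in which a large
KR background of cosmological origin may still be sought.

\end{document}
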